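\documentclass[11pt]{amsart}
\usepackage{mathtools, amssymb, amsthm, tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\Ga{\Gamma}
\def\De{\Delta}
\def\Om{\Omega}
\def\La{\Lambda}
\def\si{\sigma}
\def\om{\omega}
\def\ve{\varepsilon}
\def\sm{\smallsetminus}
\def\SP{{\textup{\textsf{\#P}}}}
\def\Wone{{\textup{\textsf{W[1]}}}}
\def\clique{\textup{\textsc{Clique}}}
\def\rh{\textup{\textsc{\#RandomH2LE}}}
\def\rle{\textup{\textsc{\#RandomLE}}}
\def\rd{\textup{\textsc{\#RandomD2LE}}}
\def\seg{\textup{\textsc{RainbowSegments}}}
\def\gt{\textup{\textsc{GridTiling}}$_{\le}$}
\newcommand{\problem}[3]{\medskip\begin{quote}#1\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{quote}\medskip}

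\title{Counting linear extensions of random posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dittmer and Pak asked whether the linear extensions of a random poset of
\emph{height two}, or of \emph{dimension two}, can be counted in polynomial time
with high probability. We prove that both problems are \Wone-hard on average, even
for algorithms that succeed with very small probability. The same holds for the
uniform distribution on \emph{all posets}. For height two and for all posets we
also give an algorithm with running time $2^{O(\log^2 n)}$, and prove that the
exponent~$2$ is optimal under the randomized Satisfiability Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Computing the number $e(P)$ of \emph{linear extensions} of a finite poset is
\SP-complete, by a theorem of Brightwell and Winkler~\cite{BW}. Dittmer and
Pak~\cite{DP} showed that it remains so for posets of height two and for posets
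of dimension two. The hard instances in these proofs are assembled from gadgets,
and look nothing like typical members of their class. The first open problem
in~\cite[\S8.5]{DP} asks whether $e(P)$ can be found in polynomial time with high
probability when $P$ is \emph{random}, and singles out these two classes.

We answer this question in the negative, assuming only the worst-case hardness of
$k$-\clique. Recall that this problem asks whether a graph on $N$ vertices has a
clique of size~$k$, and is complete for the class~\Wone.

\begin{definition}\label{d:hard}
Computing $e(P)$ in a model of random posets is \Wone-\emph{hard on average} if
there are a constant~$C$, positive computable functions $f$ and~$\delta$, and a
randomized reduction with the following property. For every $n\ge f(k)N^C$, it
solves $k$-\clique\ on all graphs with $N$ vertices in time $f(k)n^C$, using as an
oracle any algorithm that outputs $e(P)$ with probability at least $n^{-\delta(k)}$
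on a random $n$-element poset~$P$.
\end{definition}

For such a problem, a polynomial time algorithm that is correct on $1\%$ of the
inputs, or on a $2^{-(\log n)^{0.99}}$ fraction of them, would give randomized
fixed-parameter algorithms for all of~\Wone. We begin with the following problem.

\problem{{\large\rh} (\emph{Random posets of height two})}
{A uniformly random poset $P$ of height at most two on $[n]$.}
{The number $e(P)$.}

\begin{thm}\label{t:height}
\rh\ is \Wone-hard on average.
\end{thm}

Our second result concerns a typical poset, with no restriction on its shape.

\problem{{\large\rle} (\emph{Uniformly random posets})}
{A poset $P$ chosen uniformly among all posets on $[n]$.}
{The number $e(P)$.}

\begin{thm}\label{t:all}
\rle\ is \Wone-hard on average.
\end{thm}

Both theorems remain true for approximation with superpolynomially small relative
error, see Corollary~\ref{c:approx}.

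Our main result is on dimension two. For $\si\in S_n$, let $P_\si$ be the set of
points $(i,\si(i))$ ordered coordinatewise. Then $e(P_\si)$ is the number of
permutations below $\si$ in the \emph{weak Bruhat order}, see~\cite[\S3.1]{DP}.

\problem{{\large\rd} (\emph{Random posets of dimension two})}
{A uniformly random permutation $\si\in S_n$.}
{The number $e(P_\si)$.}

\noindent
Up to isomorphism, $P_\si$ is the case $d=2$ of the \emph{random $d$-dimensional
order}, the intersection of $d$ independent uniformly random linear orders on~$[n]$.

\begin{thm}\label{t:dim}
\rd\ is \Wone-hard on average. The same holds for random $d$-dimensional orders,
for every fixed $d\ge2$.
\end{thm}

We next ask how much time is actually needed.

\begin{thm}\label{t:alg}
There is a deterministic algorithm with running time $2^{O(\log^2n)}$ which either
outputs $e(P)$ or reports failure. For both \rh\ and \rle, it fails with probability
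$O(2^{-\log^2n})$.
\end{thm}

The randomized \emph{Satisfiability Hypothesis} says that for no $\ve>0$ can 3SAT
on formulas of size $s$ be solved with bounded error in time $2^{O(s^{1-\ve})}$.
Its deterministic form is due to Stearns and Hunt~\cite{SH}. It is unaffected by the
recent refutation of the Exponential Time Hypothesis, see~\cite{MIT}.

\begin{thm}\label{t:sh}
Assume the randomized Satisfiability Hypothesis. Let $0<\ve<1$ and
$T(n)=2^{(\log n)^{2-\ve}}$. In each of the models above, no algorithm computes
$e(P)$ in time $T(n)$ with error probability at most $1/T(n)$ for all large~$n$.
\end{thm}

Thus, under this hypothesis, the complexity of \rh\ and \rle\ is
$2^{(\log n)^{2-o(1)}}$, when time and error probability are measured on the same scale.

\smallskip

The idea behind the lower bounds is visible in the identity
\begin{equation}\label{eq:example}
e(P_{2143})-e(P_{2413})-e(P_{3142})+e(P_{3412})\,=\,4-5-5+6\,=\,0.
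\end{equation}
These four posets differ in two relations, and the alternating sum counts the linear
extensions which reverse both of them. There are none. We form similar sums over
$2^m$ correlated posets. Each poset is distributed exactly as the model prescribes,
and the instance of $k$-\clique\ is encoded in their \emph{differences}. The sum is
zero, or very small, when there is no clique, and is typically larger otherwise.
We never need to know its value.

\begin{rem}
Our assumptions are stronger than the worst-case hardness of~\SP. For the first two
models, Theorem~\ref{t:alg} explains why. If they were \SP-hard on average under
polynomial time reductions, then all of \SP\ would have randomized quasi-polynomial
algorithms.
\end{rem}

\subsection*{Historical review}
The earlier hardness results for $e(P)$ that we know of all concern the worst case.
Besides~\cite{BW,DP}, they include \Wone-hardness in the treewidth of the cover
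graph~\cite{EGKO}, and \SP-completeness for N-free posets of height three~\cite{ArSS}.
On the algorithmic side, Oka~\cite{Oka} broke the $2^n$ barrier, and Tandon~\cite{Tan}
gave an algorithm for all posets with running time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$.
Relative error $n^{-c}$ is attainable in randomized polynomial time for every
fixed~$c$, see~\cite{KK}.

Work on \emph{random posets} has focused on the magnitude of $e(P)$, see the
survey~\cite{Bri}. Kleitman and Rothschild~\cite{KR} proved that almost all posets have
three layers. Brightwell, Pr\"omel and Steger~\cite{BPS} sharpened this result and
found the average of~$e(P)$.

The classical \emph{average-case hardness} theorems, for the permanent over large
fields~\cite{Lip,CPS} and for spin glasses with Gaussian couplings~\cite{GK}, use
polynomial interpolation and need inputs over a large alphabet. Counting fixed
subgraphs of a random graph is also hard on average~\cite{BBB,DLV,Gol,HS}. Those proofs
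use the fact that the count is a polynomial of bounded degree in the input bits.
Neither feature is available for~$e(P)$. We borrow from~\cite{BBB,DLV,Gol} the idea of
inclusion--exclusion over correlated queries which are individually uniform.
Our test is a relative of the low degree test in~\cite{AKKLR}, and its analysis uses the
Cauchy--Schwarz argument of~\cite{BNS}. Other sources are credited where they are used.

\subsection*{Paper structure}
Section~\ref{s:notation} describes the models and the results we quote.
In Section~\ref{s:setup} we derive Theorems~\ref{t:height}--\ref{t:dim} from a Main
Lemma and two general lemmas, and these two are proved in Section~\ref{s:lemmas}.
The Main Lemma is proved for fixed dimension in Section~\ref{s:dim}, and for the other
two models in Section~\ref{s:height}. Section~\ref{s:quasi} contains the proofs of
Theorems~\ref{t:alg} and~\ref{t:sh}. Section~\ref{s:fin} lists what remains open.

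\section{Basic definitions and notation}\label{s:notation}

\subsection{Random posets}
Each model will be given by a finite set $\Om=\Om_n$ with the uniform measure, and a
poset $P(\om)$ on $[n]$ for every $\om\in\Om$. Throughout the paper,
$$F(\om)\,=\,e\bigl(P(\om)\bigr).$$
For $d$-dimensional orders, $\Om$ consists of the $d$-tuples of linear orders on~$[n]$.
When $d=2$, such a pair determines a uniformly random $\si$ with $P(\om)\simeq P_\si$.

A \emph{layered structure} is an ordered partition $[n]=X_1\sqcup X_2\sqcup X_3$,
together with a bipartite graph between $X_2$ and $X_1\cup X_3$. In the associated poset,
each edge is a relation from the lower layer to the higher one, and all of $X_1$ lies
below all of~$X_3$. For \rle, let $\Om$ be the set of all layered structures. For \rh, let
$\Om$ consist of those with $X_3=\varnothing$. We call these the \emph{layered models}.
Given the layers, the edges are independent and have probability~$1/2$.

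A structure is \emph{balanced} if $|X_1|,|X_2|\ge n/5$. It is \emph{proper} if every
element of $X_2\cup X_3$ has a neighbor in the preceding layer. A proper structure is
determined by its poset, since $X_1$ is the set of minimal elements and $X_2$ is the set
of minimal elements of the rest.

\begin{lemma}\label{l:models}
In both layered models, $\om$ is balanced and proper with probability $1-O(e^{-cn})$,
for some $c>0$. The law of $P(\om)$ is within total variation distance $O(e^{-cn})$ of
the input distribution of \rh\ or \rle, respectively.
\end{lemma}

\begin{proof}
At most $3^n2^{n^2/4-n^2/400}$ structures have $\bigl||X_2|-n/2\bigr|>n/20$, while
$|\Om|\ge2^{\lfloor n^2/4\rfloor}$. Given $X_2$, the set $X_1$ is either its complement
or a uniformly random subset of its complement. So $\om$ is balanced with the stated
probability, by the Chernoff bound. Given balanced layers, it is improper with
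probability at most $n2^{-n/5}$.

It remains to check that almost all posets come from proper structures. Every poset of
height at most two does. By~\cite{BPS}, the number of all posets on $[n]$ is
$\bigl(1+O(e^{-cn})\bigr)\sum_s\binom ns2^{(s+1)(n-s)}$, and this sum equals~$|\Om|$.
\end{proof}

All these spaces can be sampled in polynomial time up to an exponentially small error,
which we ignore.

\subsection{Hard problems}
We use three known reductions. The first is to a problem of Marx and
Sidiropoulos~\cite{MS}.

\problem{{\large\gt}}
{Sets $Z_{ij}\subseteq[D]^2$, for $i,j\in[\kappa]$.}
{Whether one can choose $(a_{ij},b_{ij})\in Z_{ij}$ so that always
$a_{ij}\le a_{i+1,j}$ and $b_{ij}\le b_{i,j+1}$.}

\begin{prop}[{\cite[proofs of Theorems 14.28 and 14.30]{Cyg}}]\label{p:grid}
There is a polynomial time reduction from $k$-\clique\ to \gt\ with $\kappa=O(k)$.
\end{prop}

\begin{prop}[Lin \cite{Lin}]\label{p:lin}
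There are computable functions $f,g$ and an algorithm which, given $k$ and a graph $\Ga$
on $N$ vertices, outputs a graph $\Ga'$ in time $f(k)N^{O(1)}$. If $\Ga$ has a
$k$-clique, then $\Ga'$ has a $g(k)$-clique. Otherwise all cliques in $\Ga'$ have size
at most $g(k)/2$.
\end{prop}

\begin{prop}[Dinur \cite{Din}]\label{p:pcp}
A 3CNF formula of size $s$ can be transformed in polynomial time into a list of
$s(\log s)^{O(1)}$ constraints, each on $O(1)$ Boolean variables, whose length is a
power of two. If the formula is satisfiable, then so is the list. Otherwise every
assignment satisfies at most half of the constraints.
\end{prop}

\subsection{Other notation}
Logarithms are binary, and $\mathbf 1[\,\cdot\,]$ denotes an indicator. Put
$$b_r\,=\,2^{-r}\tbinom r{\lfloor r/2\rfloor}\,\le\,(r+1)^{-1/2}.$$
The subsets of an $r$-set can be partitioned into $2^rb_r$ chains. The
\emph{Littlewood--Offord inequality} of Erd\H os~\cite{Erd} states that for
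$z_1,\ldots,z_r\ge\La>0$ and independent uniform signs, we have
$\Pr\bigl[\,|\pm z_1\pm\cdots\pm z_r|<\La\,\bigr]\le b_r$.

\section{The setup}\label{s:setup}

\subsection{Switching systems}
A \emph{switching system} with $m$ colors is a partition of $\Om$ into \emph{boxes},
where each box is equipped with:
\begin{itemize}
\item a set $S=S_1\sqcup\cdots\sqcup S_m$ of ordered pairs of elements of $[n]$, called
\emph{switches}, and a set $R$ of ordered pairs disjoint from~$S$;
\item a bijection $\om\mapsto U$ from the box to the subsets of $S$, such that the
strict order relation of $P(\om)$ is $R\cup(S\sm U)$;
\item a number $\theta\ge0$, called the \emph{tolerance}.
\end{itemize}
The switches in $S_c$ have \emph{color}~$c$, and those in $U$ are \emph{open}. We write
$\om=(U_1,\ldots,U_m)$ with $U_c=U\cap S_c$, so that every box is a product of $m$ sets.
A linear order $\tau$ on $[n]$ \emph{reverses} a switch $(u,v)$ if it puts $v$ before~$u$.
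Thus $\tau$ is a linear extension of $P(\om)$ if and only if it contains $R$ and
reverses only open switches.

Let $\om=(U_c)$ and $\om'=(U'_c)$ lie in the same box. For $J\subseteq[m]$, the
\emph{corner} $\om^J$ is obtained from $\om$ by replacing $U_c$ with $U_c'$ for all
$c\in J$. For a function $G:\Om\to\mathbb R$, let
$$\De G\,=\,\De G(\om,\om')\,=\,\sum_{J\subseteq[m]}(-1)^{|J|}\,G(\om^J).$$
In a \emph{random pair}, $\om$ is uniform in $\Om$ and $\om'$ is uniform in the box
of~$\om$. Every corner of a random pair is uniform in~$\Om$.

Let $\rho_c(\tau)$ be the set of switches of color $c$ reversed by~$\tau$. Expanding the
product below gives
\begin{equation}\label{eq:delta}
\De F\,=\,\sum_{\tau\supseteq R}\ \prod_{c=1}^m
\Bigl(\mathbf 1[\rho_c(\tau)\subseteq U_c]-\mathbf 1[\rho_c(\tau)\subseteq U'_c]\Bigr).
\end{equation}
The next lemma can be read off from this formula.

\begin{lemma}\label{l:delta}
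\textup{(a)} Every term of~\eqref{eq:delta} is $0$ or $\pm1$. If the term of $\tau$ is
nonzero, then $\tau$ is a linear extension of some $P(\om^J)$, and reverses a switch in
the symmetric difference of $U_c$ and $U_c'$, for every~$c$.

\textup{(b)} Suppose that for every $c$, one of $U_c,U'_c$ contains the other. Then
$|\De F|$ is the number of linear extensions of the corner with open set $U\cup U'$
which reverse a switch in each of the $m$ symmetric differences.
\end{lemma}

\subsection{Flat and rough systems}
A function $H:\Om\to\mathbb R$ is \emph{degenerate} if on each box it is a sum
$H_1+\cdots+H_m$, where $H_c$ does not depend on~$U_c$. In this case $\De H=0$.
Conversely, fix one point $\om'$ in each box. For $c\in J$, the corner $\om^J$ does not
depend on~$U_c$. So for every $G$,
\begin{equation}\label{eq:deg}
\De G(\om,\om')\,=\,G(\om)-H(\om)\quad\text{with $H$ degenerate.}
\end{equation}

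\begin{definition}
A switching system is \emph{$\eta$-flat} if $\Pr\bigl[|\De F|>\theta\bigr]\le\eta$ for a
random pair. It is \emph{$\eta$-rough} if
$\Pr\bigl[|F(\om)-H(\om)|\le2^{m+2}\theta\bigr]\le\eta$ for every degenerate~$H$.
\end{definition}

A \emph{refinement} is a partition of each box into product sets. A \emph{refined pair}
consists of a uniform $\om\in\Om$ and a uniform $\om'$ in the same part. Its corners are
again uniform in~$\Om$. We will prove roughness as follows.

\begin{lemma}\label{l:rough}
Suppose that $\Pr\bigl[|\De F|\le4^{m+1}\theta\bigr]\le\zeta$ for the refined pair of
some refinement. Then the system is $\zeta^{1/2^m}$-rough.
\end{lemma}

Now let $G:\Om\to\mathbb R$ be arbitrary. We think of $G$ as the answers of an unreliable
oracle for~$F$. For $0<\eta<1$, the \emph{test at $\om$} picks
$\lceil\eta^{-1/2}\rceil$ independent uniform points $\om'$ in the box of~$\om$.
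Its verdict is ``flat'' if $|\De G(\om,\om')|\le2^{m+1}\theta$ for at least one of them,
and ``rough'' otherwise.

\begin{lemma}\label{l:test}
Suppose that the system is $\eta$-flat or $\eta$-rough, and let $\om$ be uniform. The
probability that $|G(\om)-F(\om)|\le\theta$ and the test at $\om$ gives the wrong
verdict is at most $3\eta^{1/2^{m+2}}$.
\end{lemma}

Both lemmas are proved in Section~\ref{s:lemmas}.

For Theorem~\ref{t:sh} we need one more notion. A box is \emph{solved} if it has $m$
switches, one of each color, such that $|\De F|>2^m\theta$ whenever $U$ and $U'$ differ
in exactly these switches.

\subsection{From switches to cliques}

\begin{mainlem}\label{l:main}
For each of our models there are a constant $C$ and positive computable functions
$f,m,\gamma$ with the following property. For every $k$, every graph $\Ga$ on $N$
vertices and every $n\ge f(k)N^C$, there is a switching system on $\Om_n$ with at most
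$m(k)$ colors. It is $n^{-\gamma(k)}$-rough if $\Ga$ has a $k$-clique, and
$n^{-\gamma(k)}$-flat otherwise.

Given $\om$, one can compute in time $f(k)n^C$ the colored switches and the tolerance
of its box, and the point of this box with any prescribed open set.
\end{mainlem}

\begin{proof}[Proof of Theorems~\ref{t:height}, \ref{t:all} and~\ref{t:dim}]
We look for a clique in $\Ga$ by binary search. For vertex sets $V_1,\ldots,V_k$, the
question whether there is a clique $v_1,\ldots,v_k$ with $v_i\in V_i$ is an instance of
$k$-\clique\ on at most $kN$ vertices. Start with all $V_i$ equal to the vertex set
of~$\Ga$, and halve these sets one at a time. If $\Ga$ has a $k$-clique, then correct
answers to $q\le k\lceil\log N\rceil$ questions produce one. The questions asked when all
answers are correct form a fixed list, which depends only on $\Ga$ and~$k$.

Assume $\gamma(k)\le1$, and put $\eta=n^{-\gamma(k)}$ and
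$\delta=\gamma(k)/2^{m(k)+3}$. One \emph{round} of the reduction goes as follows. Fix
the coins of the oracle at random, so that it computes a function $G$ on~$\Om$. Pick a
single uniform $\om\in\Om$. Run the binary search, and answer every question by the test
at this same~$\om$, in the system which the Main Lemma assigns to that question.
Finally, check whether the $k$ resulting vertices form a clique.

Suppose that $\Ga$ has a $k$-clique. We have $G(\om)=F(\om)$ with probability at least
$n^{-\delta}-O(1/n)$, where the error term accounts for Lemma~\ref{l:models}. Apply
Lemma~\ref{l:test} to each question on the fixed list. It follows that the round finds a
clique with probability at least
$$n^{-\delta}-O(1/n)-3q\,n^{-2\delta}\,\ge\,\tfrac12\,n^{-\delta},$$
provided that $n\ge N$ and $n$ exceeds a computable function of~$k$. Run $4n$
independent rounds, and accept if a clique is found. This procedure never accepts
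wrongly, and misses a clique with probability at most~$e^{-2}$. After enlarging $f$
and~$C$, it meets the requirements of Definition~\ref{d:hard}.
\end{proof}

\section{Dimension two posets}\label{s:dim}

\subsection{Rainbow segments}
A \emph{segment} is a closed horizontal or vertical line segment of positive length
with integer endpoints. A horizontal and a vertical segment \emph{cross} if they meet at
a point which is an endpoint of neither.

\problem{{\large\seg}}
{A set of segments with endpoints in $[M]^2$, colored with $m$ colors, such that
any two segments of different colors cross or are disjoint.}
{Whether there are $m$ pairwise disjoint segments, one of each color.}

Similar problems on segments were shown to be \Wone-hard by Marx~\cite{Marx}. We need a
version without collinear overlaps, so we include a proof.

\begin{lemma}\label{l:segments}
There is a polynomial time reduction from $k$-\clique\ on $N$ vertices to \seg, with
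$m=O(k^2)$ and $M=(kN)^{O(1)}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:grid}, we may start from an instance of \gt. Put $L=2D^2+2$.
For each $(i,j)$, use local coordinates centered at $(4Li,4Lj)$. If $(a,b)$ is the
$t$-th element of $Z_{ij}$, create four \emph{arms}:
\begin{align*}
\mathsf E_t&=[-2t+1,\,2L+2a-1]\times\{2t\}, &
\mathsf N_t&=\{-2t\}\times[-2t+1,\,2L+2b-1],\\
\mathsf W_t&=[-2L+2a+1,\,2t-1]\times\{-2t\}, &
\mathsf S_t&=\{2t\}\times[-2L+2b+1,\,2t-1].
\end{align*}
Use four new colors for each $(i,j)$, one for each letter. If $i<\kappa$, add the
\emph{connectors} $\{2L+2z\}\times[-L+1,L-1]$ for $z\in[D]$, all in one new color. If
$j<\kappa$, add their mirror images $[-L+1,L-1]\times\{2L+2z\}$ in another new color.
See Figure~\ref{f:arms}. We have $m\le6\kappa^2$, and may take $M=4L(\kappa+1)$.

\begin{figure}[hbt]
\centering
\begin{tikzpicture}[scale=0.5, thick]
\draw (-0.8,1)--(3.8,1); \draw (-1,-0.8)--(-1,3);
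\draw (-3,-1)--(0.8,-1); \draw (1,-3)--(1,0.8);
\draw[dashed] (4.1,-1.9)--(4.1,1.9);
\draw (6.9,1.3)--(11,1.3); \draw (6.7,-1.1)--(6.7,3);
\draw (4.4,-1.3)--(9.1,-1.3); \draw (9.3,-3)--(9.3,1.1);
\node at (2.4,1.5) {$\mathsf E$}; \node at (-1.5,2.3) {$\mathsf N$};
\node at (-2.3,-1.5) {$\mathsf W$}; \node at (1.5,-2.3) {$\mathsf S$};
\end{tikzpicture}
\caption{Disjoint arms at $(i,j)$ and $(i+1,j)$, and a connector (dashed).}
\label{f:arms}
\end{figure}

Note that $2t$, $2a$, $2b$ and $2z$ are at most $L-2$. Hence parallel segments of
different colors are disjoint, and so are arms with different centers. A connector can
meet a segment of another color only if that segment is an arm pointing towards it from
one of the two adjacent centers. The constant coordinate of every segment is even, and
the other coordinate runs between two odd numbers. So perpendicular segments which meet
must cross, and the instance is valid.

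The arms $\mathsf E_t$ and $\mathsf N_{t'}$ are disjoint if and only if $t\le t'$. The
same is true of the pairs $(\mathsf N_t,\mathsf W_{t'})$, $(\mathsf W_t,\mathsf S_{t'})$
and $(\mathsf S_t,\mathsf E_{t'})$. Thus four arms at $(i,j)$, one of each color, are
pairwise disjoint exactly when they have the same index. They then specify an element
$(a_{ij},b_{ij})\in Z_{ij}$. The vertical connector with parameter $z$ avoids the chosen
arms exactly when $a_{ij}\le z\le a_{i+1,j}$. For horizontal connectors the condition is
$b_{ij}\le z\le b_{i,j+1}$. So the two instances are equivalent.
\end{proof}

\subsection{Segments as switches}
Fix $d\ge2$, an instance of \seg\ with $M\ge2$, and $n\ge2M$. Put
$w=\lfloor n/2M\rfloor$. Given $\om\in\Om$, let $x(v)$ and $y(v)$ be the ranks of an
element $v$ in the first two linear orders. The \emph{cell} of $v$ is the lattice point
$$\bigl(\lceil x(v)/2w\rceil,\ \lceil y(v)/2w\rceil\bigr).$$
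Call $v$ \emph{low} if its ranks in the other $d-2$ orders are all at most $n/2$, and
\emph{high} if they all exceed~$n/2$. When $d=2$, every element is both low and high.

Let $I$ be a vertical segment of the instance. A \emph{switch of type $I$} is a pair
$(u,v)$ such that:
\begin{itemize}
\item $\{x(u),x(v)\}=\{2i-1,2i\}$ for some $i$;
\item $u$ is low, and its cell is the lower endpoint of $I$;
\item $v$ is high, and its cell is the upper endpoint of $I$.
\end{itemize}
To \emph{toggle} this switch is to exchange $x(u)$ and~$x(v)$. For a horizontal segment,
use $y$ in place of~$x$, and the left and right endpoints in place of the lower and upper
ones. A switch receives the color of its type.

Toggles preserve $\lceil x(v)/2\rceil$ and $\lceil y(v)/2\rceil$ for all~$v$, so they
preserve the switches and their types. They also commute with each other. Toggling
$(u,v)$ changes only the relative position of $u$ and $v$ in one linear order, and $u$
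precedes $v$ in all the other orders. So it adds or removes the relation $u\prec v$, and
changes nothing else in the poset. The orbits of the toggles therefore form a switching
system with $m$ colors. We give all boxes the tolerance $\theta=0$.

Part~(a) of the next lemma is the general form of~\eqref{eq:example}. Part~(b) combines
the alternating cycles of dimension theory~\cite{Tro} with an acyclicity property of
disjoint rectangles which goes back to Guibas and Yao~\cite{GY}.

\begin{lemma}\label{l:cross}
\textup{(a)} If the types of two switches cross, then no linear extension of $P(\om)$
reverses both.

\textup{(b)} Given open switches whose types are pairwise disjoint, some linear extension
of $P(\om)$ reverses all of them.
\end{lemma}

\begin{proof}
(a) Let the switches be $(u,v)$ and $(u',v')$. The cell of $u$ is strictly smaller than
the cell of $v'$ in both coordinates. Since $u$ is low and $v'$ is high, we get
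$u\prec v'$. Similarly $u'\prec v$. An extension which reversed both switches would
contain the cycle $v<u<v'<u'<v$.

(b) Write a segment as $I=[x^-(I),x^+(I)]\times[y^-(I),y^+(I)]$. For distinct segments,
write $I\to I'$ if $x^-(I)\le x^+(I')$ and $y^-(I)\le y^+(I')$.

Suppose that adding the reversed switches to $P(\om)$ creates a directed cycle. Then
there is a cyclic sequence of distinct given switches $(u_i,v_i)$ with
$u_i\preccurlyeq v_{i+1}$ for all~$i$. It has length at least two, because the switches
are open. Cells are monotone in the order $\preccurlyeq$, so the types of these switches
form a cycle of the relation~$\to$.

Take a shortest cycle of $\to$ among the given types. Its length is at least three,
since $I\to I'\to I$ means that $I$ and $I'$ intersect. Let $I\to I'\to I''$ be
consecutive on the cycle, with $x^-(I')$ as large as possible. Then
$$x^-(I)\le x^-(I')\le x^+(I'')\qquad\text{and}\qquad x^-(I'')\le x^-(I')\le x^+(I').$$
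By minimality, neither $I\to I''$ nor $I''\to I'$ holds. Both must therefore fail in the
second coordinate, so $y^-(I)>y^+(I'')\ge y^-(I'')>y^+(I')$. This contradicts $I\to I'$.
\end{proof}

\subsection{Proof of Main Lemma~\ref{l:main} in fixed dimension}

\begin{prop}\label{p:dim}
There is a constant $C=C(d)$ such that the following holds for $n\ge M^C$.

\textup{(a)} If the instance of \seg\ has no solution, then $\De F=0$ for all pairs.

\textup{(b)} If it has a solution, then the solved boxes have measure at least $1/2$, and
the system is $\zeta^{1/2^m}$-rough, where $\zeta=(m+1)n^{-1/4}$.
\end{prop}

\begin{proof}
(a) By Lemma~\ref{l:delta}(a), a nonzero term of~\eqref{eq:delta} gives a linear
extension which reverses a switch of every color. By Lemma~\ref{l:cross}(a), the types
of these switches do not cross. They are therefore pairwise disjoint, and form a solution.

(b) Put $r=\lceil\sqrt n\,\rceil$. Call a box \emph{good} if every segment of the
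instance is the type of at least $r$ switches. We first show that good boxes have measure
at least $1-1/n$.

Fix a vertical segment~$I$. Its column of cells contains $w$ pairs of elements with
$x$-ranks $\{2i-1,2i\}$. Reveal the remaining ranks of $\lfloor w/2\rfloor$ of these
pairs, one element at a time. At each step, each of the $M$ rows of cells has at least
$w$ unused $y$-ranks, and each half of every other order has at least $n/5$ unused ranks.
So every pair gives a switch of type $I$ with conditional probability at least
$(w/n)^2\,25^{2-d}$. The number of such switches thus dominates a binomial variable with
mean at least $c_d\,n/M^3\ge2r$, for a constant $c_d>0$ and large~$C$. By the Chernoff
bound, it is less than $r$ with probability at most $e^{-r/4}$. Horizontal segments are
symmetric. There are at most $M^3$ segments, and $M^3e^{-r/4}\le1/n$ for large~$C$.

Let $I_1,\ldots,I_m$ be a solution. In each good box, choose a set $T_c$ of $r$ switches
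of type $I_c$, for every~$c$. Lemmas~\ref{l:delta}(b) and~\ref{l:cross}(b) give:
\begin{equation}\label{eq:mono}
\parbox{0.8\textwidth}{if for every $c$ the sets $U_c$ and $U'_c$ are distinct, nested,
and equal outside~$T_c$, then $\De F\ne0$.}
\end{equation}
In particular, good boxes are solved.

For roughness we use chain partitions, as in the multidimensional Sperner theorems
of~\cite{EK,GRS}. Partition the subsets of each $T_c$ into $2^rb_r$ chains. Refine a good
box by fixing, for every~$c$, the set $U_c\sm T_c$ and the chain which contains
$U_c\cap T_c$. Leave the other boxes as they are. For a refined pair in a good box, the
probability that $U_c=U'_c$ is the number of chains divided by~$2^r$, which is
$b_r\le n^{-1/4}$. By~\eqref{eq:mono}, we get
$\Pr[\De F=0]\le mn^{-1/4}+1/n\le\zeta$. Now apply Lemma~\ref{l:rough}.
\end{proof}

For $n\ge(m+1)^8$ we have $\zeta\le n^{-1/8}$. Switches can be listed and toggled in
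polynomial time. So Lemma~\ref{l:segments} and Proposition~\ref{p:dim} prove the Main
Lemma for $d$-dimensional orders, with $\gamma(k)=2^{-m(k)-3}$. \qed

\section{Proof of lemmas}\label{s:lemmas}

\subsection{Corners in a dense set}
We need a standard inequality. For every $B\subseteq\Om$, and for a random or refined pair,
\begin{equation}\label{eq:box}
\Pr\bigl[\text{all corners lie in }B\bigr]\,\ge\,\Pr[\om\in B]^{2^m}.
\end{equation}
To see this, let $\pi_j$ be the probability that $\om^J\in B$ for all $J\subseteq[j]$.
Condition on the product set from which the pair is drawn, on $U_c,U'_c$ for $c<j$, and
on $U_c$ for $c>j$. The event defining $\pi_j$ becomes the intersection of two
independent copies of the event defining $\pi_{j-1}$, one using $U_j$ and the other
using~$U'_j$. By the Cauchy--Schwarz inequality, $\pi_j\ge\pi_{j-1}^2$. Since
$\pi_0=\Pr[\om\in B]$, this gives~\eqref{eq:box}.

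\subsection{Proof of Lemma~\ref{l:rough}}
Let $H$ be degenerate, and let $B$ be the set on which $|F-H|\le2^{m+2}\theta$. If all
corners of a refined pair lie in~$B$, then
$|\De F|=|\De(F-H)|\le4^{m+1}\theta$. By~\eqref{eq:box}, we have
$\Pr[\om\in B]^{2^m}\le\zeta$. \qed

\subsection{Proof of Lemma~\ref{l:test}}
Let $A$ be the set on which $|G-F|\le\theta$. Call a pair \emph{small} if
$|\De G|\le2^{m+1}\theta$. Let $p(\om)$ be the probability that $(\om,\om')$ is small,
for $\om'$ uniform in the box of~$\om$.

\smallskip\noindent\textbf{\textit{Case 1}}: The system is $\eta$-flat. Put
$\beta=\eta^{1/4}$ and $B=\{\om\in A:\,p(\om)<\beta\}$. Suppose that all corners of a
pair lie in~$B$. Then $|\De G-\De F|\le2^m\theta$, so either $|\De F|>\theta$ or the pair
is small. For a random pair, the first event has probability at most~$\eta$. The second
occurs together with $\om\in B$ with probability at most~$\beta$. By~\eqref{eq:box},
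$$\Pr[\om\in B]\,\le\,(\eta+\beta)^{1/2^m}\,\le\,2\eta^{1/2^{m+2}}.$$
For $\om\in A\sm B$, the test finds no small pair with probability at most
$(1-\beta)^{1/\beta^2}\le e^{-1/\beta}\le\beta$. Adding the two bounds gives the claim.

\smallskip\noindent\textbf{\textit{Case 2}}: The system is $\eta$-rough. Generate a
random pair by first choosing a uniform $\om'$ in every box, and then choosing~$\om$.
The first step determines the degenerate function $H$ in~\eqref{eq:deg}. If $\om\in A$
and the pair is small, then
$|F(\om)-H(\om)|\le\theta+2^{m+1}\theta\le2^{m+2}\theta$. This has probability at
most~$\eta$. A union bound over the samples of the test gives
$\lceil\eta^{-1/2}\rceil\,\eta\le2\eta^{1/2}$, which implies the claim. \qed

\section{Height two posets and all posets}\label{s:height}

In the layered models we replace the exact vanishing of $\De F$ by a difference in size.
A typical linear extension barely mixes the layers, and each prescribed element which has
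to leave its layer costs a factor of about~$n$. A clique allows us to reverse switches of
all colors while moving few elements.

\subsection{Displaced elements}
Put $\Pi=|X_1|!\,|X_2|!\,|X_3|!$. A linear order \emph{displaces} an element of $X_1$
if it puts this element after some element of~$X_2$. It displaces an element of $X_2$ if
it puts this element before some element of~$X_1$. The following is a first moment
calculation in the spirit of~\cite{BPS}.

\begin{lemma}\label{l:displace}
There is an absolute constant $C_0$ with the following property. Condition on balanced
layers. Then the expectation of $F$ is at most $C_0\Pi$. For a fixed set
$Y\subseteq X_1\cup X_2$ and an integer $w\ge1$, the expected number of linear extensions
which displace at least $w$ elements of $Y$ is at most $(C_0|Y|/n)^w\,\Pi$.
\end{lemma}

\begin{proof}
A linear order on $[n]$ is given by a word in the letters $1,2,3$, which records the
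layers, and by one of the $\Pi$ orderings within the layers. In a linear extension all
$1$'s precede all $3$'s, so the word is determined by its subwords on $\{1,2\}$ and
on~$\{2,3\}$. If these have $j$ and $j'$ inversions, then the order is a linear extension
with probability $2^{-j-j'}$. The number of two-letter words with given content and $j$
inversions is at most the number $p(j)$ of integer partitions of~$j$.

Such a word has at most $j$ displaced positions in each of the first two layers.
So a given $w$-subset of $Y$ is displaced in at most a fraction $(5j/n)^w$ of the $\Pi$
orderings. The sum of these fractions over all $w$-subsets is at most
$$\frac{(5j|Y|/n)^w}{w!}\,\le\,(15|Y|/n)^w\,e^{j/3}.$$
Since $e^{1/3}<2$, the series $K=\sum_jp(j)\,(e^{1/3}/2)^j$ converges. The two
expectations are at most $K^2\Pi$ and $K^2(15|Y|/n)^w\Pi$, so we can take $C_0=15K^2$.
\end{proof}

\subsection{Edges as switches}
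Let $\Ga$ be a graph on $N$ vertices, and let $k,r\ge1$ satisfy $krN\le n/5$. Denote by
$r\Ga$ the disjoint union of $r$ copies of~$\Ga$. Given balanced layers, name the $krN$
smallest elements of $X_1$ as $a(i,v)$, and those of $X_2$ as $b(i,v)$. Here $i\in[k]$,
and $v$ is a vertex of~$r\Ga$.

We use $m=k^2$ colors, indexed by $(i,j)\in[k]^2$. The switches of color $(i,i)$ are the
pairs $\bigl(a(i,v),b(i,v)\bigr)$. For $i\ne j$, the switches of color $(i,j)$ are the
pairs $\bigl(a(i,v),b(j,v')\bigr)$ such that $vv'$ is an edge of~$r\Ga$. A box is obtained
by fixing the layers and all edges of the structure other than the switches. Each
unbalanced structure is a box by itself, with no switches. In every box, put
$$\La=\Pi\,n^{-2k}\qquad\text{and}\qquad\theta=\La/4^{m+2}.$$

\begin{prop}\label{p:height}
There is an absolute constant $C$ such that the following holds for $n\ge(CkrN)^{10}$.

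\textup{(a)} If all cliques in $\Ga$ have size at most $k/2$, then the system is
$2^{3m+4}n^{-k/4}$-flat.

\textup{(b)} If $\Ga$ has a $k$-clique, then the solved boxes have measure at least $1/2$,
and the system is $\zeta^{1/2^m}$-rough, where
$$\zeta\,=\,\sqrt{2^m/r}\,+\,\frac{2^{m+2}(Ckr)^{2k+1}}n\,+\,\frac1n\,.$$
\end{prop}

\begin{proof}
Take $C\ge2C_0$ so large that unbalanced structures have measure at most~$1/n$. On these
structures $\De F=0$. From now on we condition on balanced layers.

(a) Suppose that $\tau$ reverses a switch of every color. Let $W$ be the set of elements
of the reversed switches. All of them are displaced. For each $i\in[k]$, the color
$(i,i)$ gives a vertex $v_i$ with $a(i,v_i),b(i,v_i)\in W$. Call $i$ \emph{tight} if $W$
has no other element with first index~$i$. If $i\ne j$ are both tight, then the color
$(i,j)$ forces $v_iv_j$ to be an edge. So at most $k/2$ indices are tight, and
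$|W|\ge w:=\lceil5k/2\rceil$.

Let $Y$ be the set of all $2krN$ named elements, so that $C_0|Y|\le n^{1/10}$. By
Lemma~\ref{l:delta}(a), and Lemma~\ref{l:displace} applied to each corner,
$$\mathbb E\,|\De F|\,\le\,2^m\,n^{-9w/10}\,\Pi\,\le\,2^m\,n^{-k/4}\,\La.$$
Markov's inequality gives the claim.

(b) Fix a clique $v_1,\ldots,v_k$. For $t\in[r]$, let $A_t$ and $B_t$ be the sets of
elements $a(i,v_i)$ and $b(i,v_i)$ taken in the $t$-th copy of~$\Ga$. Then
$T_t=A_t\times B_t$ consists of switches, exactly one of each color. Consider the linear
orders which list the sets
\begin{equation}\label{eq:orders}
X_1\sm A_t,\quad B_t,\quad A_t,\quad X_2\sm B_t,\quad X_3
\end{equation}
one after another. There are at least $\La$ such orders. They contain $R$, and the
switches they reverse are exactly those in~$T_t$. By Lemma~\ref{l:delta}(b), the switches
in $T_1$ show that every box with balanced layers is solved.

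Let $T=T_1\cup\cdots\cup T_r$. Refine the boxes by fixing $U\sm T$, and take a refined
pair. By Lemma~\ref{l:delta}(a), every order $\tau$ which contributes
to~\eqref{eq:delta} reverses a switch in $T$ of each color. Let $W$ be the set of elements
of the switches in $T$ reversed by~$\tau$. For each~$i$, the set $W$ contains some
$a(i,\cdot)$ and some $b(i,\cdot)$, so $|W|\ge2k$. If $|W|=2k$, then these elements are
unique, and the color $(i,j)$ forces $a(i,\cdot)$ and $b(j,\cdot)$ to come from the same
copy of~$\Ga$. In that case the switches in $T$ reversed by $\tau$ form a single set~$T_t$.
Grouping the terms of~\eqref{eq:delta} accordingly, we obtain
$$\De F\,=\,\sum_{t=1}^r z_t\,\xi_t\,+\,\mathcal E,\qquad\text{where}\quad
\xi_t\,=\,\prod_{s\in T_t}\bigl(\mathbf 1[s\in U]-\mathbf 1[s\in U']\bigr).$$
Here $\mathcal E$ is the contribution of the orders with $|W|\ge2k+1$. The coefficient
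$z_t$ counts the orders $\tau\supseteq R$ which reverse exactly $T_t$ within~$T$, and only
open switches outside~$T$. It is constant on each part of the refinement, and
$z_t\ge\La$ by~\eqref{eq:orders}.

Apply Lemma~\ref{l:displace} to each corner, with $w=2k+1$ and $Y$ the union of all
$A_t$ and~$B_t$. This gives $\mathbb E\,|\mathcal E|\le2^m(Ckr)^{2k+1}\La/n$. Hence
$$\Pr\bigl[\,|\mathcal E|>\La/4\,\bigr]\,\le\,2^{m+2}(Ckr)^{2k+1}/n.$$

Within a part of the refinement, the variables $\xi_t\in\{0,\pm1\}$ are independent and
symmetric. The number $Q$ of nonzero ones is binomial with parameters $r$ and~$2^{-m}$,
so $\mathbb E\,(Q+1)^{-1}\le2^m/r$. Condition on which $\xi_t$ are nonzero, and use the
Littlewood--Offord inequality:
$$\Pr\Bigl[\,\Bigl|\sum_tz_t\xi_t\Bigr|\le\La/2\,\Bigr]
\,\le\,\mathbb E\,(Q+1)^{-1/2}\,\le\,\sqrt{2^m/r}.$$
Adding the measure of the unbalanced structures, we get
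$\Pr\bigl[|\De F|\le\La/4\bigr]\le\zeta$. Since $\La/4=4^{m+1}\theta$,
Lemma~\ref{l:rough} completes the proof.
\end{proof}

\subsection{Proof of Main Lemma~\ref{l:main} in the layered models}
Proposition~\ref{p:lin} turns $(\Ga,k)$ into a graph $\Ga'$ on $N'$ vertices and the
integer $k'=g(k)$. Apply Proposition~\ref{p:height} to $\Ga'$ and~$k'$, with
$r=\lfloor n^{1/(20k')}\rfloor$. Its hypothesis holds when $n\ge(Ck'N')^{20}$. Note that
$r^{2k'+1}\le n^{3/20}$. So once $n$ exceeds a computable function of~$k$, both $\zeta$
and the bound in part~(a) are at most $n^{-1/(50k')}$. We can thus take $m(k)=g(k)^2$
and $\gamma(k)=2^{-m(k)}/(50g(k))$. The system is clearly computable in the required
time. \qed

\begin{cor}\label{c:approx}
There is a computable function $h$ such that Theorems~\ref{t:height} and~\ref{t:all}
remain true when every answer with relative error at most $n^{-h(k)}$ counts as a success
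of the oracle.
\end{cor}

\begin{proof}
Take $h(k)=2g(k)+2$. By Lemmas~\ref{l:models} and~\ref{l:displace}, we have $F\le n\Pi$
with probability $1-O(1/n)$. On this event, a successful answer satisfies
$|G-F|\le\La/n$, which is at most $\theta$ when $n\ge4^{m+2}$. The tolerance $\theta$ is
the same for all questions of the binary search. So the proof in Section~\ref{s:setup}
applies, with the event $|G(\om)-F(\om)|\le\theta$ in place of $G(\om)=F(\om)$.
\end{proof}

\section{Quasi-polynomial time}\label{s:quasi}

\subsection{Proof of Theorem~\ref{t:alg}}
First check that $P$ comes from a proper layered structure, and report failure if it does
not. For $a\in X_1\cup X_3$, let $\mathcal N(a)\subseteq X_2$ be the set of its neighbors.
Recall that $e(P)/n!$ is the volume of the polytope of order preserving maps
$t:P\to[0,1]$. We cut this polytope into few simple pieces, ignoring maps with ties.

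List $X_1$ in decreasing order of~$t$. Call an element a \emph{leader} if it comes first,
or has a neighbor which is adjacent to no earlier element. Let $a_1,\ldots,a_p$ be the
leaders, and put $\mathcal N_i=\mathcal N(a_1)\cup\cdots\cup\mathcal N(a_i)$. Then
$\mathcal N_1\subsetneq\cdots\subsetneq\mathcal N_p$, and $\mathcal N_p$ contains all
neighbors of~$X_1$. Call a nonempty sequence with these two properties \emph{admissible}.
Define the leaders $c_1,\ldots,c_q$ and admissible sequences in $X_3$ in the same way,
listing $X_3$ in increasing order of~$t$. If $X_3$ is empty, take $q=0$.

Fix an admissible sequence on each side. A map $t$ is order preserving and has these
leaders if and only if
\begin{equation}\label{eq:simplex}
0<t(a_p)<\cdots<t(a_1)<t(c_1)<\cdots<t(c_q)<1,
\end{equation}
and the following conditions hold.
\begin{itemize}
\item Every other $a\in X_1$ has $0<t(a)<t(a_i)$, where $i\ge1$ is the least index with
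$\mathcal N(a)\subseteq\mathcal N_i$.
\item Every other $c\in X_3$ has $t(c_j)<t(c)<1$, where $j$ is defined in the same way.
\item For $b\in X_2$, the value $t(b)$ lies between the values at the first $a_i$ and the
first $c_j$ adjacent to~$b$. A missing lower bound is read as~$0$, and a missing upper
bound as~$1$.
\end{itemize}
Indeed, the first two conditions say that no further leaders occur. Given this, the first
neighbor of $b$ in each of the two lists is a leader, so the third condition expresses all
relations which involve~$b$. The relations between $X_1$ and $X_3$ follow from
$t(a_1)<t(c_1)$.

The volume of this piece is the integral over the simplex~\eqref{eq:simplex} of a product
of $n-p-q$ affine forms in $p+q$ variables. Expand the product into at most $(n+1)^{p+q}$
monomials, and integrate them exactly. If all admissible sequences have length at
most~$\ell$, this computes $e(P)$ in time $n^{O(\ell)}$.

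Take $\ell=\lceil6\log n\rceil$. Report failure if $X_1$ or $X_3$ contains a sequence
$a_1,\ldots,a_{\ell+1}$ with strictly increasing sets~$\mathcal N_i$. This can be checked
in time $n^{O(\ell)}$. Such a sequence comes with distinct $b_2,\ldots,b_{\ell+1}\in X_2$,
where $b_i$ is adjacent to none of $a_1,\ldots,a_{i-1}$. In the layered models, the
probability that it exists is at most
$$2\,n^{2\ell+1}\,2^{-\ell(\ell+1)/2}\,\le\,2\,n^{-\ell}.$$
Lemma~\ref{l:models} completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:sh}}
The number of colors will now be too large for Lemma~\ref{l:test}, but the algorithm is
reliable enough for a simpler test. We claim that in a solved box,
\begin{equation}\label{eq:solved}
\Pr\bigl[\,|\De F|>\theta\,\bigr]\,\ge\,2^{-m}.
\end{equation}
Indeed, fix $\om'$, and write $\De F(\om,\om')=F(\om)-H(\om)$ as in~\eqref{eq:deg}. Split
the box into groups of $2^m$ points which differ only in the $m$ distinguished switches.
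The alternating sum of $F-H$ over a group equals that of~$F$, so it exceeds $2^m\theta$ in
absolute value. Hence $|F-H|>\theta$ at some point of every group, which
proves~\eqref{eq:solved}.

Suppose that an algorithm $G$ as in the theorem exists. Take a 3CNF formula of large
size~$s$, and put
$$\lambda=\bigl\lceil s^{1/(2-0.8\ve)}\bigr\rceil,\qquad n=2^\lambda.$$
Let $k$ be the largest power of two not exceeding $\lambda^{1-0.6\ve}$. Apply
Proposition~\ref{p:pcp}, and split the constraints into $k$ groups of equal size, repeating
the list if it is too short. Define a graph $\Ga$ as in~\cite{FGLSS}. A vertex is a group,
together with an assignment to its variables which satisfies all of its constraints. Two
vertices are adjacent if they belong to different groups and are consistent.

If the formula is satisfiable, then $\Ga$ has a $k$-clique. Otherwise all cliques have size
at most~$k/2$. Since $k\lambda\ge s\lambda^{0.2\ve}/2$, the number $N$ of vertices satisfies
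$$\log N\,\le\,\log k+s(\log s)^{O(1)}/k\,=\,o(\lambda).$$
So $n$ exceeds every fixed power of~$kN$. In fixed dimension, apply
Lemma~\ref{l:segments} and Proposition~\ref{p:dim} to~$\Ga$. In the layered models, apply
Proposition~\ref{p:height} with $r=1$. Either way we get a switching system on $\Om_n$ with
$m=O(k^2)=o(\lambda^{2-\ve})$ colors.

Consider the probability that a random pair has $|\De F|>\theta$. If the formula is
satisfiable, it is at least $2^{-m-1}$, by~\eqref{eq:solved}. Otherwise it is at most
$2^{3m+4}\,2^{-k\lambda/4}=o(2^{-m})$, because $k=o(\lambda)$. Moreover, the probability
that $G$ errs at some corner is $O(2^m/T(n))=o(2^{-m})$, where we use
Lemma~\ref{l:models} in the layered models.

Now sample $2^{m+3}$ independent random pairs, and accept if $|\De G|>\theta$ for one of
them. A satisfiable formula is accepted with probability at least $1-e^{-4}-o(1)$, and an
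unsatisfiable one with probability~$o(1)$. The running time is
$$4^m\,\bigl(n\,T(n)\bigr)^{O(1)}\,=\,2^{O(\lambda^{2-\ve})}
\,=\,2^{O(s^{(2-\ve)/(2-0.8\ve)})}.$$
This contradicts the randomized Satisfiability Hypothesis. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
In dimension two our bounds do not match. The expected number of antichains in $P_\si$ is
$\sum_j\binom nj/j!\le e^{2\sqrt n}$, so dynamic programming over order ideals finds
$e(P_\si)$ in expected time $2^{O(\sqrt n)}$. Theorem~\ref{t:sh} gives only a
quasi-polynomial lower bound. We do not know whether \rd\ is \SP-hard on average.

\subsection{}
The exponent $\delta(k)$ in Definition~\ref{d:hard} tends to zero rapidly in our proofs,
because of the power $2^m$ in~\eqref{eq:box}. Can one also rule out polynomial time
algorithms with success probability $n^{-c}$, for every fixed~$c$?

\subsection{}
The third class treated in~\cite{DP} consists of the \emph{incidence posets} of graphs.
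Our proofs do not cover the incidence poset of a uniformly random graph, since a single
relation cannot be switched without leaving the class. We expect this problem to be hard
on average as well.

\end{document}
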